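\documentclass[11pt]{amsart}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\udim}{\underline{\dim}\,}

\begin{document}

\title[Polynomial convexity from quiver stability]{Polynomial convexity of tori from stability of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the bidisc algebra, together with a function having a simple pole along each coordinate axis, generates all continuous functions on the torus. Equivalently, we decide the polynomial convexity of tori in the log Calabi-Yau surfaces $xx'=f(y)$, $yy'=g(x)$. The roots of $f$ and $g$ define a stability parameter for a bipartite quiver. We prove that the torus is polynomially convex exactly when this parameter lies in a chamber, and that it bounds a holomorphic curve exactly when the parameter lies on a wall. As an application, we find the precise degrees in which holomorphic curves stop being the only obstruction to approximation.
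\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{maximality theorem} of Wermer \cite{W} says that the disc algebra and any one continuous function outside it generate all continuous functions on the circle. The statement fails for the bidisc algebra $A(\DD^2)$ on the torus $\T^2$, since the new functions may extend holomorphically to a curve with boundary on $\T^2$. The two-variable problem is therefore to decide which extensions of $A(\DD^2)$ equal $C(\T^2)$. Jimbo \cite{J} studied graphs of antiholomorphic polynomials. Samuelsson-Wold \cite{SW} proved that for pluriharmonic generators a holomorphic curve is the only obstruction. On the other hand, Izzo-Samuelsson Kalm-Wold \cite{ISW} showed that for smooth generators the obstruction need not have any analytic structure.

Laurent polynomials lie between these two classes, and the simplest ones that are not pluriharmonic are
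\[
x'=\frac{f(y)}{x},\qquad y'=\frac{g(x)}{y},
\]
where $f$ and $g$ are polynomials. To our knowledge, no density criterion was known even for these. Let $\cA(f,g)$ be the closed subalgebra of $C(\T^2)$ generated by $1,x,y,x',y'$. It equals $C(\T^2)$ if and only if the real algebraic, totally real torus
\[
K(f,g)=\{(x,y,x',y') : |x|=|y|=1\}\subseteq\C^4
\]
is polynomially convex. The essential case is the one where all roots of $f$ and $g$ lie in the punctured unit disc, and we assume this throughout.

Suppose for the moment that the roots are simple. Let $Q$ be the quiver with one arrow from each root $\alpha$ of $f$ to each root $\beta$ of $g$, and put
\begin{equation}\label{eq:theta}
\theta_\alpha=-\log|\alpha|,\qquad \theta_\beta=\log|\beta|.
\end{equation}
A weight lies \emph{on a wall} if some nonzero representation of $Q$ is semistable for it, and \emph{in a chamber} if it is not a limit of such weights. For multiple roots, $Q$ is replaced by a finite dimensional algebra described in Section \ref{sec:walls}.

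\begin{theorem}[see Theorems \ref{thm:curves} and \ref{thm:main}]\label{thm:intro}
Let $f$ and $g$ be polynomials whose roots lie in the punctured unit disc.
\begin{enumerate}
\item $\cA(f,g)=C(\T^2)$ if and only if $\theta$ lies in a chamber.
\item $K(f,g)$ bounds a holomorphic curve if and only if $\theta$ lies on a wall.
\end{enumerate}
\end{theorem}

In particular the arguments of the roots play no role. Theorem \ref{thm:general} deduces a complete answer for the algebra generated by $A(\DD^2)$, $F/x$ and $G/y$, for arbitrary $F,G\in A(\DD^2)$. We do not treat poles of higher order or poles along both axes at once, and the problem for general Laurent polynomials remains open.

The union of the walls is not closed in general. This gives the exact range in which the alternative found for pluriharmonic generators persists.

\begin{corollary}[Corollary \ref{cor:threshold}]
Fix $k,l\geq1$. The alternative ``either $\cA(f,g)=C(\T^2)$ or $K(f,g)$ bounds a holomorphic curve'' holds for all $f,g$ of degrees $k,l$ with simple roots if and only if $kl\leq4$.
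\end{corollary}

For example, $x$, $y$, $(3y^2-1)/x$ and $(4x^3-1)/y$ do not generate $C(\T^2)$, although their graph bounds no holomorphic curve. We also find a one-parameter algebraic family of tori with a countably infinite set of non-convex members. Thus polynomial convexity is not definable in any o-minimal structure, even for totally real algebraic tori.

The quiver $Q$ is familiar from mirror symmetry. For simple roots, the surface $\{xx'=f(y),\ yy'=g(x)\}$ is the blowup of $\C^2$ at the points $(0,\alpha)$ and $(\beta,0)$ with the proper transforms of the axes removed. Gross-Pandharipande-Siebert \cite{GPS} attached a scattering diagram to such blowups. Its relation with quiver stability is due to Reineke \cite{R}, Gross-Pandharipande \cite{GP} and Bridgeland \cite{B}. For generic blowup points, Bardwell-Evans-Cheung-Hong-Lin \cite{BCHL} showed by Floer theory that the tori over the rays of this diagram bound holomorphic discs, so these tori were known not to be convex. The main difficulty in Theorem \ref{thm:intro} is the converse. To prove convexity one has to exclude every representing measure, and it is not enough to exclude discs, or even curves of all genera.

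Our proof passes through operator theory. A point of the polynomial hull outside the torus gives a pair of commuting isometries. Their cokernels form a Hilbert space representation of $Q$ which satisfies two quadratic equations, and we call such a representation \emph{balanced}. Tilting theory shows that no nonzero balanced representation exists in a chamber, in any dimension. In the other direction, we degenerate a semistable representation to a balanced one and write down a holomorphic curve from it. The passage between isometries, unitary matrices and curves in the bidisc goes back to Berger-Coburn-Lebow \cite{BCL} and Agler-McCarthy \cite{AM}. The degeneration is a nonlinear analogue of King's moment map theorem \cite{K}, and the iteration we use for it resembles operator scaling \cite{Gu}. Parameter sets like those of Section \ref{sec:examples} also occur for sums of projections \cite{KRS}.

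Section \ref{sec:prelim} collects what we need about uniform algebras and stability. In Section \ref{sec:balanced} we introduce balanced modules and show that they vanish in chambers. Section \ref{sec:curves} matches semistable modules with holomorphic curves. The main theorem is proved in Section \ref{sec:main}, where we also work out examples.

\subsection*{Notation}
\begin{enumerate}
\item[$\bullet$] $\DD$ is the open unit disc and $\T$ is its boundary. $A(\DD^2)$ is the closure of $\C[x,y]$ in $C(\T^2)$.
\item[$\bullet$] $f$ and $g$ are nonzero polynomials with all roots in $\DD\setminus\{0\}$. We write $\bar g$ for $g$ with conjugated coefficients, and abbreviate $\cA=\cA(f,g)$ and $K=K(f,g)$.
\item[$\bullet$] Hermitian operators are ordered by positivity. The determinant of an operator on the zero space is $1$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Uniform algebras}
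The algebra $\cA$ is the uniform closure of the polynomials on $K$, so its spectrum is the polynomial hull $\widehat K$. Every character of $\cA$ is given by integration against a probability measure on $\T^2$, called a representing measure. See \cite{St} for these facts.

\begin{lemma}\label{lem:open}
The following are equivalent: $\cA=C(\T^2)$; $K$ is polynomially convex; $x$ and $y$ are invertible in $\cA$. For fixed degrees, they are open conditions on $(f,g)$.
\end{lemma}

\begin{proof}
The first condition gives $\widehat K=K$. If $\widehat K=K$, then $x$ and $y$ do not vanish on the spectrum, so they are invertible. If they are invertible, then $\bar x,\bar y\in\cA$, and the Stone-Weierstrass theorem applies. Finally, invertibility means that $|1-xh_1|<1$ and $|1-yh_2|<1$ on $K$ for some polynomials $h_1,h_2$ in four variables. This survives a small change of $f$ and $g$.
\end{proof}

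\begin{defn}
We say that $K$ bounds a holomorphic curve if $\C^4\setminus K$ has a nonempty bounded closed analytic subset of pure dimension one.
\end{defn}

Such a subset lies in $\widehat K$ by the maximum principle. We impose no condition on its genus, its area or its boundary regularity.

\subsection{Walls and chambers}\label{sec:walls}
Let $R_1=\C[z]/(f)$ and $R_2=\C[z]/(\bar g)$, and consider the finite dimensional algebra
\[
\Lambda=\begin{pmatrix}R_1&0\\ R_2\otimes_\C R_1&R_2\end{pmatrix}.
\]
A $\Lambda$-module $M$ consists of vector spaces $M_1,M_2$ and linear maps
\[
A:M_1\to M_1,\qquad C:M_1\to M_2,\qquad D:M_2\to M_2,\qquad f(A)=0,\quad \bar g(D)=0.
\]
There is one simple module for each distinct root of $f$ and one for each distinct root of $g$. If the roots are simple, decomposing $M_1$ and $M_2$ into eigenspaces identifies $\Lambda$-modules with representations of $Q$.

A \emph{weight} $\eta$ assigns a real number to each simple module, and extends additively to finite dimensional modules. The weight \eqref{eq:theta} is
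\begin{equation}\label{eq:det}
\theta(M)=\log|\det D|-\log|\det A|.
\end{equation}

\begin{defn}[\cite{K,BST}]
A finite dimensional module $M$ is $\eta$-semistable if $\eta(M)=0$ and $\eta(E)\leq0$ for every submodule $E$. Its wall is the set of all such $\eta$. A chamber is a connected component of the complement of the closure of the union of the walls of all nonzero modules.
\end{defn}

A nonzero semistable module is \emph{stable} if no proper nonzero submodule has weight zero. Every nonzero semistable module contains a stable one, and a stable module has only scalar endomorphisms.

\begin{lemma}\label{lem:limit}
Suppose that $\theta$ lies neither on a wall nor in a chamber. Then there are weights $\theta_n\to\theta$ and $\theta_n$-stable modules $M^{(n)}$ with $\dim M^{(n)}\to\infty$.
\end{lemma}

\begin{proof}
The wall of a module is a closed cone, determined by the dimension vectors of the module and its submodules. So the modules of bounded dimension have only finitely many walls, and the union of these is closed.
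\end{proof}

We need one substantial result from representation theory. Write $\nu P=\Hom_\Lambda(P,\Lambda)^*$ for the Nakayama functor on projective modules.

\begin{theorem}[Asai \cite{As}, see also \cite{BST}]\label{thm:asai}
If $\theta$ lies in a chamber, then there is a map $p:P^{-1}\to P^0$ of finitely generated projective $\Lambda$-modules such that
\begin{enumerate}
\item every nonzero quotient of $\operatorname{coker}p$ has positive weight;
\item every nonzero submodule of $\ker\nu p$ has negative weight;
\item $\Lambda$ belongs to the thick subcategory of the derived category generated by the complex $P=(P^{-1}\to P^0)$.
\end{enumerate}
\end{theorem}

Indeed, it is proved in \cite{As} that the chambers are the open cones spanned by the indecomposable summands of two-term silting complexes $P$. Statements (1) and (2) are part of the description given there of the torsion pair attached to such a cone, and (3) is part of the definition of silting.

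\section{Balanced modules}\label{sec:balanced}

\subsection{The balancing equations}

\begin{defn}
A $\Lambda$-module $M$ is balanced if $M_1,M_2$ are Hilbert spaces, possibly of infinite dimension, the maps $A,C,D$ are bounded, and
\begin{equation}\label{eq:bal}
A^*A+C^*C=I,\qquad DD^*+CC^*=I.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:ineq}
Let $M$ be balanced. Then $\theta(E)\leq0$ for every finite dimensional submodule $E$, and $\theta(M/N)\geq0$ for every closed submodule $N$ of finite codimension. In particular, a finite dimensional balanced module is $\theta$-semistable.
\end{lemma}

\begin{proof}
Let $A_E,C_E,D_E$ be the restrictions to $E$. The first equation says that $\|Av\|^2+\|Cv\|^2=\|v\|^2$, so it holds on $E_1$. For $w\in E_2$, the vectors $D_E^*w$ and $C_E^*w$ are the orthogonal projections of $D^*w$ and $C^*w$ to $E_2$ and $E_1$. Hence $D_ED_E^*+C_EC_E^*\leq I$, and
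\[
|\det A_E|^2=\det(I-C_E^*C_E)=\det(I-C_EC_E^*)\geq|\det D_E|^2.
\]
This is the first claim, by \eqref{eq:det}.

The triple $(D^*,C^*,A^*)$ also satisfies \eqref{eq:bal}, and it preserves $N^\perp$. The same computation gives $|\det D^*|_{N_2^\perp}|\geq|\det A^*|_{N_1^\perp}|$, which is the second claim.
\end{proof}

\subsection{Construction from commuting isometries}
The compressions in the next lemma are known as fringe operators \cite{Y}.

\begin{lemma}\label{lem:iso}
Let $V,W$ be commuting isometries of a Hilbert space $H$ with $f(W)H\subseteq VH$ and $g(V)H\subseteq WH$. Then $M_1=H\ominus VH$ and $M_2=H\ominus WH$ form a balanced module.
\end{lemma}

\begin{proof}
Let $\Pi_1=I-VV^*$ and $\Pi_2=I-WW^*$ be the projections to $M_1$ and $M_2$. Set
\[
A=\Pi_1W|_{M_1},\qquad D^*=\Pi_2V|_{M_2},\qquad C=V^*W|_{M_1}.
\]
The operator $A$ is the one induced by $W$ on $H/VH$, so $f(A)=0$. Likewise $g(D^*)=0$, that is, $\bar g(D)=0$.

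For $v\in M_1$ we have $W^*V^*Wv=V^*v=0$, so $C$ maps into $M_2$. By symmetry $W^*V$ maps $M_2$ into $M_1$, and therefore $C^*=W^*V|_{M_2}$. Now
\[
\|v\|^2=\|Wv\|^2=\|\Pi_1Wv\|^2+\|V^*Wv\|^2=\|Av\|^2+\|Cv\|^2 .
\]
Exchanging $V$ and $W$ gives $\|w\|^2=\|D^*w\|^2+\|C^*w\|^2$ for $w\in M_2$.
\end{proof}

\begin{prop}\label{prop:hull}
If $\cA\neq C(\T^2)$, then there is a nonzero balanced module.
\end{prop}

\begin{proof}
By Lemma \ref{lem:open}, some character of $\cA$ vanishes on $x$ or on $y$. Let $\mu$ be a representing measure for it, and let $H$ be the closure of $\cA$ in $L^2(\mu)$. Multiplication by $x$ and by $y$ gives commuting isometries $V,W$ of $H$. The identities $f(y)=xx'$ and $g(x)=yy'$ give the hypotheses of Lemma \ref{lem:iso}. The constant function $1$ is orthogonal to $VH$ or to $WH$, so the resulting module is nonzero.
\end{proof}

\subsection{Vanishing in a chamber}
An infinite dimensional balanced module need not have any proper finite dimensional submodule, so Lemma \ref{lem:ineq} alone says little about it. We will apply that lemma to an ultrapower as well.

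\begin{prop}\label{prop:vanish}
If $\theta$ lies in a chamber, then every balanced module is zero.
\end{prop}

\begin{proof}
Let $M$ be balanced and take $p$ as in Theorem \ref{thm:asai}. A finitely generated projective module is a finite sum of modules $\Lambda e$ with $e$ idempotent, and $\Hom_\Lambda(\Lambda e,M)=eM$ is a closed subspace of $M$. Thus
\[
T=\Hom(p,M):\Hom_\Lambda(P^0,M)\longrightarrow\Hom_\Lambda(P^{-1},M)
\]
is a bounded operator between Hilbert spaces, given by a matrix with entries in $\Lambda$.

The kernel of $T$ is $\Hom_\Lambda(\operatorname{coker}p,M)$. The image of a nonzero element would be a finite dimensional submodule of $M$ with positive weight. By Lemma \ref{lem:ineq}, $T$ is injective.

For a finitely generated projective $P'$, the continuous dual of $\Hom_\Lambda(P',M)$ is naturally the space of continuous module maps $M\to\nu P'$. For $P'=\Lambda e$, a functional $\lambda$ on $eM$ corresponds to the map $m\mapsto(a\mapsto\lambda(am))$, where $a\in e\Lambda$. Hence a nonzero continuous functional that kills the range of $T$ gives a nonzero continuous module map $M\to\ker\nu p$. Its image has negative weight and is a quotient of $M$ by a closed submodule of finite codimension. This again contradicts Lemma \ref{lem:ineq}, so $T$ has dense range.

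Now let $M^{\mathcal U}$ be the Hilbert space ultrapower of $M$ along a free ultrafilter on $\mathbb N$. Passing to the ultrapower preserves adjoints and polynomial identities, so $M^{\mathcal U}$ is balanced. Unit vectors $v_n$ with $Tv_n\to0$ would define a nonzero element of the kernel of $\Hom(p,M^{\mathcal U})$, which we have just shown to be injective. Therefore $T$ is bounded below, and so it is bijective.

This means that $\mathrm{RHom}(P,M)=0$. By (3) of Theorem \ref{thm:asai}, $M=\mathrm{RHom}(\Lambda,M)=0$.
\end{proof}

\section{Holomorphic curves from semistable modules}\label{sec:curves}

\subsection{Balancing a semistable module}
We begin with an elementary fact about monotone limits.

\begin{lemma}\label{lem:mono}
Let $N_n$ be positive definite matrices decreasing to $N$. Then $\langle N_n^{-1}v,v\rangle$ increases to $\langle N^{-1}v,v\rangle$ if $v\in\operatorname{im}N$, and to $\infty$ otherwise. Here $N^{-1}$ is the inverse of $N$ on its image.
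\end{lemma}

\begin{proof}
We have $\langle N_n^{-1}v,v\rangle=\sup_w\big(2\operatorname{Re}\langle v,w\rangle-\langle N_nw,w\rangle\big)$. Interchange the suprema over $n$ and $w$.
\end{proof}

\begin{prop}\label{prop:balance}
If $M$ is a $\theta$-semistable module, then there is a balanced module of the same dimension.
\end{prop}

\begin{proof}
Fix inner products on $M_1$ and $M_2$. For $n\geq1$ we look for positive definite $G_n$ on $M_1$ and $J_n$ on $M_2$ with
\begin{align}
G_n-A^*G_nA&=I+C^*J_n^{-1}C,\label{eq:ric1}\\
J_n-DJ_nD^*&=\tfrac1nI+CG_n^{-1}C^*.\label{eq:ric2}
\end{align}
The eigenvalues of $A$ and $D$ lie in $\DD$. So the left hand sides are inverted by the order preserving linear maps
\[
\cS_1(X)=\sum_{j\geq0}A^{*j}XA^j,\qquad \cS_2(X)=\sum_{j\geq0}D^jXD^{*j}.
\]
The system therefore asks for a fixed point of
\[
\Phi_n(G)=\cS_1\Big(I+C^*\,\cS_2\big(\tfrac1nI+CG^{-1}C^*\big)^{-1}C\Big).
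\]
This map is continuous, increasing in $G$ and in $n$, and satisfies $I\leq\Phi_n(G)\leq\cS_1(I+nC^*C)$. Hence the iterates of $I$ under $\Phi_n$ increase to a fixed point $G_n$, and $G_n$ increases with $n$. The corresponding $J_n=\cS_2(\frac1nI+CG_n^{-1}C^*)$ decreases with $n$. Put
\[
N=\lim G_n^{-1},\qquad J=\lim J_n,\qquad E_1=\operatorname{im}N,\qquad E_2=\operatorname{im}J.
\]

We claim that $N=0$. Give $E_1$ and $E_2$ the inner products defined by $N^{-1}$ and $J^{-1}$, with norms $|\cdot|$ and adjoints $\dagger$. Evaluate \eqref{eq:ric1} on $v\in E_1$ and let $n\to\infty$. Lemma \ref{lem:mono} shows that $Av\in E_1$, that $Cv\in E_2$, and that
\begin{equation}\label{eq:strict}
|v|^2=|Av|^2+|Cv|^2+\|v\|^2.
\end{equation}
The limit of \eqref{eq:ric2} is $J=DJD^*+CNC^*$. In particular $DJD^*\leq J$, so $DE_2\subseteq E_2$, and $E=(E_1,E_2)$ is a submodule. Since $D_E^\dagger=JD^*J^{-1}$ and $C_E^\dagger=NC^*J^{-1}$, the same limit equation reads
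\[
D_ED_E^\dagger+C_EC_E^\dagger=I.
\]
If $E_1\neq0$, then \eqref{eq:strict} gives $A_E^\dagger A_E<I-C_E^\dagger C_E$, and so
\[
|\det A_E|^2<\det(I-C_E^\dagger C_E)=\det(I-C_EC_E^\dagger)=|\det D_E|^2.
\]
Then $\theta(E)>0$, contrary to semistability. This proves the claim.

Now set
\[
A_n=G_n^{1/2}AG_n^{-1/2},\qquad C_n=J_n^{-1/2}CG_n^{-1/2},\qquad D_n=J_n^{-1/2}DJ_n^{1/2}.
\]
Equations \eqref{eq:ric1} and \eqref{eq:ric2} give
\[
A_n^*A_n+C_n^*C_n=I-G_n^{-1},\qquad D_nD_n^*+C_nC_n^*\leq I.
\]
All these operators are contractions, so a subsequence converges to some $(A_\infty,C_\infty,D_\infty)$. The limit is a $\Lambda$-module with $\det A_\infty=\det A$ and $\det D_\infty=\det D$. It satisfies the first equation of \eqref{eq:bal} because $G_n^{-1}\to0$. Moreover $0<D_\infty D_\infty^*\leq I-C_\infty C_\infty^*$. Since $\theta(M)=0$,
\[
\det(D_\infty D_\infty^*)=|\det A_\infty|^2=\det(I-C_\infty^*C_\infty)=\det(I-C_\infty C_\infty^*).
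\]
Two comparable positive definite matrices with the same determinant are equal, so the second equation holds too.
\end{proof}

\subsection{The curve of a balanced module}

\begin{prop}\label{prop:curve}
If there is a nonzero finite dimensional balanced module, then $K$ bounds a holomorphic curve.
\end{prop}

\begin{proof}
Let $M$ be such a module. Both $M_1$ and $M_2$ are nonzero because $\theta(M)=0$. The maps $A$ and $D$ are invertible, so we may put $B=-(A^*)^{-1}C^*D$. Then $A^*B+C^*D=0$, and
\[
B^*B+D^*D=D^*\big(C(I-C^*C)^{-1}C^*+I\big)D=D^*(I-CC^*)^{-1}D=I.
\]
Hence $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is unitary. Its transfer function
\[
\Psi(x)=A+xB(I-xD)^{-1}C
\]
is rational and has no poles in $\overline\DD$. For $v\in M_1$ and $w=(I-xD)^{-1}Cv$ we have $U(v,xw)=(\Psi(x)v,w)$. So $\Psi(x)$ is unitary when $|x|=1$, and consequently
\[
\Psi(x)^{-1}=\Psi(1/\bar x)^*=A^*+C^*(x-D^*)^{-1}B^*.
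\]
Since $f(\Psi(0))=f(A)=0$ and $g(D^*)=0$, the matrix functions
\[
X'(x)=x^{-1}f(\Psi(x)),\qquad Y'(x)=g(x)\Psi(x)^{-1}
\]
have no poles in $\overline\DD$.

Consider the points $(x,y,f(y)/x,g(x)/y)$ such that $xy\neq0$, $x$ is not a pole of $\Psi$, and $y$ is an eigenvalue of $\Psi(x)$. Their closure $Z\subseteq\C^4$ is an algebraic curve. At such a point, an eigenvector of $\Psi(x)$ for $y$ is an eigenvector of $X'(x)$ and $Y'(x)$, with eigenvalues $f(y)/x$ and $g(x)/y$. It follows that $\Gamma=Z\cap\{|x|<1\}$ is nonempty and bounded. Every point of $Z$ with $|x|=1$ has $|y|=1$, and so lies in $K$. Thus $\Gamma$ is a closed analytic subset of $\C^4\setminus K$.
\end{proof}

\begin{theorem}\label{thm:curves}
$K$ bounds a holomorphic curve if and only if $\theta$ lies on a wall.
\end{theorem}

\begin{proof}
If $\theta$ lies on a wall, apply Propositions \ref{prop:balance} and \ref{prop:curve}.

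Conversely, let $\Sigma$ be the normalization of an irreducible component of a curve bounded by $K$. The coordinates $x,y,x',y'$ are bounded holomorphic functions on $\Sigma$, and $|x|,|y|\to1$ at infinity in $\Sigma$. By the maximum principle, $xx'=f(y)$ and $yy'=g(x)$.

If $x$ were constant, it would have modulus one. Then $y$ could not be constant, since otherwise all four coordinates would be. So $y$ would map $\Sigma$ properly onto $\DD$. At a zero of $y$ we would get $g(x)=0$, which is impossible for $|x|=1$. By symmetry, both $x$ and $y$ are proper holomorphic maps $\Sigma\to\DD$.

For $h\in H^\infty(\Sigma)$, the function $\zeta\mapsto\sum_{x(\sigma)=\zeta}|h(\sigma)|^2$, with points counted with multiplicity, is bounded and subharmonic on $\DD$. Define $\|h\|^2$ as the increasing limit of its means over the circles $|\zeta|=r$ as $r\to1$. This is a Hilbert norm, and we let $H$ be the completion. Multiplication by $x$ and $y$ gives commuting isometries $V,W$ of $H$, and multiplication by $x'$ and $y'$ is bounded. So Lemma \ref{lem:iso} produces a balanced module $M$.

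A bounded function that vanishes on the finite divisor of $x$ is divisible by $x$ in $H^\infty(\Sigma)$. Hence $H^\infty(\Sigma)/xH^\infty(\Sigma)$ is finite dimensional. Its image in $H/VH$ is dense, so $M_1$ is finite dimensional, and likewise $M_2$. Evaluation at a zero of $x$ is bounded by subharmonicity and vanishes on $VH$, so $M_1\neq0$. By Lemma \ref{lem:ineq}, $M$ is a nonzero $\theta$-semistable module.
\end{proof}

\section{Chambers and polynomial convexity}\label{sec:main}

\subsection{The density criterion}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\cA(f,g)=C(\T^2)$;
\item $K(f,g)$ is polynomially convex;
\item every balanced module is zero;
\item $\theta$ lies in a chamber.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:open} gives (1)$\Leftrightarrow$(2). Propositions \ref{prop:vanish} and \ref{prop:hull} give (4)$\Rightarrow$(3)$\Rightarrow$(1).

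Suppose that (4) fails, and choose weights $\theta_n\to\theta$ lying on walls. Move the roots of $f$ and $g$ radially, keeping their multiplicities. For large $n$ this gives polynomials $f_n\to f$ and $g_n\to g$ whose weight \eqref{eq:theta} is $\theta_n$. The algebra $\Lambda$ with its labelled simple modules depends only on the multiplicities of the roots. So $K(f_n,g_n)$ bounds a holomorphic curve by Theorem \ref{thm:curves}, and is not polynomially convex. By the openness in Lemma \ref{lem:open}, (2) fails.
\end{proof}

We can now remove the assumptions on the generators.

\begin{theorem}\label{thm:general}
Let $F,G\in A(\DD^2)$, and let $\cB$ be the closed subalgebra of $C(\T^2)$ generated by $A(\DD^2)$, $F/x$ and $G/y$. Then $\cB=C(\T^2)$ if and only if all of the following hold:
\begin{enumerate}
\item $F(0,\cdot)$ and $G(\cdot,0)$ have no zeros on $\T$;
\item $F(0,0)$ and $G(0,0)$ are not both zero;
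\item $\theta$ lies in a chamber, where $f$ and $g$ are the monic polynomials with the same zeros in $\DD\setminus\{0\}$ as $F(0,\cdot)$ and $G(\cdot,0)$, counted with multiplicity.
\end{enumerate}
\end{theorem}

\begin{proof}
If $F(0,\alpha)=0$ with $|\alpha|=1$, then all the generators extend holomorphically to the disc $y=\alpha$, and so $\bar x\notin\cB$. The case of $G$ is symmetric. If $F(0,0)=G(0,0)=0$, the same is true of the disc $x=y$. So assume (1) and (2), say with $G(0,0)\neq0$.

The function $(F-F(0,y))/x$ lies in $A(\DD^2)$, as one sees from its Fourier series. Moreover, $F(0,y)$ is $y^jf(y)$ times a unit of the disc algebra, for some $j\geq0$. The same applies to $G$, with no factor of $x$. Hence $\cB$ is generated by $1$, $x$, $y$, $y^jf(y)/x$ and $g(x)/y$. In particular $\cB\subseteq\cA(f,g)$, so (3) is necessary by Theorem \ref{thm:main}.

Suppose that $\cB\neq C(\T^2)$. The proof of Proposition \ref{prop:hull} gives a nonzero solution of \eqref{eq:bal} with $A^jf(A)=0$ and $\bar g(D)=0$. Here $I-CC^*=DD^*$ is invertible, and hence so is $I-C^*C=A^*A$. Thus $A$ is injective and $f(A)=0$. We have found a nonzero balanced module, so (3) fails.
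\end{proof}

\subsection{When curves are the only obstruction}
From now on the roots are simple. We write $\chi(\cdot,\cdot)$ for the Euler form of $Q$, so that $\chi(\udim E,\udim M)=\dim\Hom(E,M)-\dim\mathrm{Ext}^1(E,M)$. A stable representation of dimension vector $d$ satisfies $\chi(d,d)\leq1$.

\begin{corollary}\label{cor:threshold}
Let $k=\deg f\geq1$ and $l=\deg g\geq1$.
\begin{enumerate}
\item If $kl\leq4$, then either $K$ is polynomially convex or it bounds a holomorphic curve.
\item Let $kl\geq5$, and suppose that all roots of $f$ have modulus $e^{-s}$ and all roots of $g$ have modulus $e^{-t}$. If $s/t$ is irrational and lies between $2/k$ and $l/2$, then $K$ is not polynomially convex and bounds no holomorphic curve.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose that neither holds. By Theorems \ref{thm:curves} and \ref{thm:main}, Lemma \ref{lem:limit} applies. It gives $\theta_n$-stable representations $M^{(n)}$ whose dimension vectors $d_n$ are unbounded and satisfy $\chi(d_n,d_n)\leq1$.

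If $kl\leq3$, then $Q$ is Dynkin and its quadratic form is positive definite, which is a contradiction. If $kl=4$, then $Q$ is extended Dynkin and the form is semidefinite, with radical spanned by a positive vector $\delta$. The directions of the $d_n$ then converge to that of $\delta$, and $\theta(\delta)=0$.

Take a simple regular representation $R$ of dimension vector $\delta$. Its proper submodules are preprojective, and $\chi(\udim E,\delta)>0$ for every nonzero preprojective $E$; see \cite{Ri}. Since $\theta$ lies on no wall, $R$ is not $\theta$-semistable. Choose a submodule $E\subsetneq R$ minimal with $\theta(E)>0$. Every nonzero quotient of $E$ has positive weight for $\theta$, and hence for $\theta_n$ when $n$ is large. So $\Hom(E,M^{(n)})=0$ and $\chi(\udim E,d_n)\leq0$. In the limit $\chi(\udim E,\delta)\leq0$, a contradiction.

(2) We have $\theta(M)=s\dim M_1-t\dim M_2$. This is nonzero for $M\neq0$, so $\theta$ lies on no wall.

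Let $d$ have entries $p$ at all sources and $q$ at all sinks, where $2p<lq$ and $2q<kp$. Then $d$ lies in the interior of the fundamental region, so it is a Schur root \cite{Kac}. By \cite[Theorem 6.1]{Sc}, a general representation of dimension $d$ is stable for the weight $\chi(d,\cdot)-\chi(\cdot,d)$. This weight equals $lq$ at each source and $-kp$ at each sink. The ratios $lq/kp$ so obtained are all the rational numbers between $2/k$ and $l/2$. Hence $\theta$ lies in the closure of the walls, and we conclude by Theorems \ref{thm:curves} and \ref{thm:main}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\subsubsection*{\textnormal{(i)} An obstruction that is not a curve}
Take $f=3y^2-1$ and $g=4x^3-1$. Then $s/t=\frac{3\log3}{2\log4}$ is irrational and lies between $1$ and $3/2$. By Corollary \ref{cor:threshold}, $\cA(f,g)\neq C(\T^2)$ although $K(f,g)$ bounds no holomorphic curve.

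\subsubsection*{\textnormal{(ii)} Cluster algebras of rank two}
Let $m\geq2$, and take $f=y^m-a$ and $g=x^m-b$ with $a,b\in\DD\setminus\{0\}$. Define
\[
u_0=0,\qquad u_1=1,\qquad u_{n+1}=mu_n-u_{n-1},\qquad \lambda=\tfrac12\big(m+\sqrt{m^2-4}\big).
\]

\begin{prop}\label{prop:kron}
The torus $K(y^m-a,x^m-b)$ fails to be polynomially convex if and only if $\rho=\log|a|/\log|b|$ belongs to
\[
[\lambda^{-1},\lambda]\ \cup\ \{(u_{n+1}/u_n)^{\pm1}:n\geq1\}.
\]
It bounds a holomorphic curve if and only if $\rho$ belongs to this set and is rational.
\end{prop}

\begin{proof}
The weight is $s$ at each source and $-t$ at each sink, with $s/t=\rho$. Label the sources and the sinks by $\Z/m$. Sending the arrow $i\to j$ to the arrow numbered $j-i$ defines a covering $\pi$ of the $m$-Kronecker quiver, to which the weight descends.

For a representation $M$ of $Q$, the pull-back $\pi^*\pi_*M$ is the sum of the $\Z/m$-translates of $M$. For a Kronecker representation $N$, the push-forward $\pi_*\pi^*N$ is a sum of copies of $N$ with the arrows rescaled by roots of unity. Both functors are exact and multiply weights by positive constants. It follows that both preserve semistability.

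So $\theta$ lies on a wall if and only if the Kronecker quiver has a stable representation of some dimension $(p,q)$ with $q/p=\rho$. By \cite{Kac,Sc}, this happens if and only if $\rho=q/p$ for coprime positive integers with $p^2+q^2-mpq\leq1$. These are the rational numbers in the displayed set. This proves the second statement. By taking closures, it also shows that $K$ is not convex for any $\rho$ in the set.

Conversely, suppose that $\theta$ lies neither on a wall nor in a chamber. Take $M^{(n)}$ as in Lemma \ref{lem:limit}, with dimension vector $d_n$, and let $p_n,q_n$ be the total dimensions at the sources and at the sinks. The Cauchy-Schwarz inequality gives
\[
\tfrac1m(p_n^2+q_n^2)-p_nq_n\leq\chi(d_n,d_n)\leq1 .
\]
Since $\theta_n(d_n)=0$, we have $q_n/p_n\to\rho$. Dividing by $p_n^2$ and passing to the limit gives $\rho^2-m\rho+1\leq0$, that is, $\rho\in[\lambda^{-1},\lambda]$.
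\end{proof}

\subsubsection*{\textnormal{(iii)} Failure of tameness}
For $m=2$ we have $u_n=n$ and $\lambda=1$. Consider the semialgebraic family of tori $K(y^2-a,x^2-\frac12)$ with $0<a<1$. By Proposition \ref{prop:kron}, its non-convex members are exactly those with
\[
a\in\{\tfrac12\}\cup\{2^{-(n+1)/n},\ 2^{-n/(n+1)}:n\geq1\}.
\]
This set is not a finite union of points and intervals. Hence the set of polynomially convex members of the family is not definable in any o-minimal expansion of the real field.

\end{document}
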